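# A short proof that the homogeneous weight partition has equal left and right duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluesing-Luerssen proved that the left and right Krawtchouk coefficients of the homogeneous weight partition of a finite Frobenius ring coincide. We prove this in a few lines from the definitions, without any structure theory of rings. The Nakayama automorphism turns left character sums into right ones, and it preserves the weight because the weight is unique. We also give a short, independent proof of the explicit formula for the values of the weight.

## 1. The theorem and its background

Let $R$ be a finite ring with identity. A *character* of $R$ is a homomorphism $(R,+)\to\mathbb C^*$. As for any finite abelian group, there are exactly $|R|$ characters, and they separate points.

A character $\chi$ is *generating* if every character has the form $x\mapsto\chi(xc)$ for some $c\in R$. By counting, $c$ is then unique. The ring $R$ is *Frobenius* if it has a generating character. This is one of the standard equivalent definitions ([W, Thm. 3.10], [GL, Thm. 2.1]).

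A *homogeneous weight* with average value $\gamma$ is a map $\omega:R\to\mathbb R$ such that

- **(H1)** $\omega(0)=0$;
- **(H2)** $\omega(x)=\omega(y)$ whenever $Rx=Ry$;
- **(H3)** $\sum_{y\in Rx}\omega(y)=\gamma|Rx|$ for all $x\ne0$.

It is *normalized* if $\gamma=1$. These weights were introduced by Constantinescu and Heise [CH], and the definition above is that of Greferath and Schmidt [GS]. The level sets of $\omega$ are the blocks of the *homogeneous weight partition* $\mathcal P_{\rm hom}$.

The *left* and *right Krawtchouk coefficients* of a subset $P\subseteq R$ at $b\in R$ are $\sum_{a\in P}\chi(ab)$ and $\sum_{a\in P}\chi(ba)$. The *left dual* of a partition puts $b$ and $b'$ in the same block when every block $P$ has the same left coefficient at $b$ as at $b'$. The *right dual* is defined likewise.

The main theorem of [GL] is the following.

**Theorem 1** ([GL, Thm. 5.12]). *Let $R$ be any finite Frobenius ring, $\chi$ any generating character, and $P$ any block of $\mathcal P_{\rm hom}$. Then*

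$$\sum_{a\in P}\chi(ab)=\sum_{a\in P}\chi(ba)\qquad\text{for all } b\in R. \tag{1}$$

*In particular, the left and right duals of $\mathcal P_{\rm hom}$ coincide.*

### Previous work

The only earlier proof I know is the one in [GL]. It transports both sums from the socle of $R$ to $R/\operatorname{rad}R$, one along a right module isomorphism and the other along a left module isomorphism. It uses:

- the compatibility of both isomorphisms with the weight [GL, Thm. 2.5, Rem. 2.6], which rests on the averaging property for non-principal ideals [GS] and on Honold's theorem that $\omega$ is also right homogeneous [H1];
- the explicit values of $\omega$ [GL, Thm. 4.2], obtained from the Wedderburn–Artin theorem, the count of matrices of given rank, the $q$-binomial theorem and a product formula;
- a generating character of $R/\operatorname{rad}R$ satisfying $\chi(ab)=\chi(ba)$ [GL, Thm. 5.7];
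- the independence of the sums from the choice of generating character [GL, Rem. 5.2].

Later related work computes the coefficients for products of local Frobenius rings [R], and studies similar character sums over symmetric Frobenius rings [NT].

### What is new

Section 2 proves Theorem 1 using none of the four ingredients above. It rests on two known ideas, both proved on the spot: Nakayama's automorphism ([N]; see also [M]) and the uniqueness of the homogeneous weight [GS, Thm. 1.3]. The new observation is that these two suffice.

Section 3 shows that the same argument identifies exactly which subsets satisfy (1).

The formula for the values of $\omega$ is no longer needed for Theorem 1. Since it is the other principal result of [GL], Section 4 gives it a short proof as well.

## 2. Proof of Theorem 1

**Step 1: moving a factor from left to right.** For each $a\in R$, the map $b\mapsto\chi(ab)$ is a character. So there is a unique $\sigma(a)\in R$ with

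$$\chi(ab)=\chi\big(b\,\sigma(a)\big)\qquad\text{for all } b\in R. \tag{2}$$

Clearly $\sigma(0)=0$. If $\sigma(a)=\sigma(a')$, then every character $x\mapsto\chi(xb)$ takes the same value at $a$ and $a'$, so $a=a'$. Thus $\sigma$ is a permutation of $R$. Applying (2) three times gives

$$\chi\big(b\,\sigma(aa')\big)=\chi(aa'b)=\chi\big(a'b\,\sigma(a)\big)=\chi\big(b\,\sigma(a)\sigma(a')\big)$$

for all $b$. Hence $\sigma(aa')=\sigma(a)\sigma(a')$.

**Step 2: $\sigma$ preserves the weight.** By Step 1, $\sigma$ fixes $0$ and maps each $Rx$ bijectively onto $R\sigma(x)$. So $\omega\circ\sigma$ also satisfies (H1)–(H3), with the same $\gamma$. But these conditions determine $\omega(x)$ by induction on $|Rx|$, because for $x\neq0$ they give

$$\big|\{y: Ry=Rx\}\big|\cdot\omega(x)=\gamma|Rx|-\sum_{y:\;Ry\subsetneq Rx}\omega(y).$$

Hence $\omega\circ\sigma=\omega$, and $\sigma$ permutes the level set $P$.

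**Step 3: summing.** By (2) and Step 2,

$$\sum_{a\in P}\chi(ab)=\sum_{a\in P}\chi\big(b\,\sigma(a)\big)=\sum_{a\in P}\chi(ba).\qquad\blacksquare$$

## 3. Which subsets satisfy (1)?

By the uniqueness in (2), the map $\sigma$ is also additive. It is therefore a ring automorphism, the *Nakayama automorphism* attached to $\chi$.

**Proposition 2.** *A subset $P\subseteq R$ satisfies (1) if and only if $\sigma(P)=P$.*

*Proof.* By (2), the left side of (1) equals $\sum_{a\in\sigma(P)}\chi(ba)$. The characters $b\mapsto\chi(ba)$, for $a\in R$, are distinct and hence linearly independent. So the sums over $\sigma(P)$ and over $P$ agree for all $b$ exactly when $\sigma(P)=P$. $\blacksquare$

Thus Theorem 1 holds for the level sets of any function on $R$ that is invariant under ring automorphisms.

The proposition also explains why invariance under multiplication by units is not enough. The ring of [GL, Ex. 5.4] is $\mathbb F_2^4$ with product

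$$(a,b,c,d)(a',b',c',d')=(aa',\;ab'+bc',\;cc',\;da'+cd')$$

and generating character $\chi(a,b,c,d)=(-1)^{a+b+c+d}$. Put $A=(0,0,0,1)$ and $B=(0,1,0,0)$. For every $x=(a,b,c,d)$ we have $\chi(Ax)=(-1)^a=\chi(xB)$, so $\sigma(A)=B$. The unit-invariant partition in that example puts $A$ and $B$ in different blocks. Its left and right coefficients therefore differ.

## 4. The values of the weight

Let $R$ be a finite Frobenius ring with unit group $U$, Jacobson radical $J$ and left socle $S$. To state the formula we fix, as in [GL], a Wedderburn–Artin decomposition and an isomorphism of left $R$-modules

$$\psi:\;S\longrightarrow R/J=\prod_{i=1}^t\mathbb F_{q_i}^{\,m_i\times m_i}.$$

The existence of $\psi$ is the classical form of the Frobenius condition. For $x\in S$, let $r_i(x)$ be the rank of the $i$-th component of $\psi(x)$. Define

$$F(x)=\prod_{i=1}^t\ \prod_{j=0}^{r_i(x)-1}\frac1{1-q_i^{\,m_i-j}}\quad\text{for }x\in S,\qquad\quad F(x)=0\quad\text{for }x\notin S.$$

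**Theorem 3** ([GL, Thm. 4.2]). *The normalized homogeneous weight is $\omega=1-F$. In particular, $\omega(x)=1$ if and only if $x\notin S$.*

This is the formula of [GL], since

$$\prod_{j=0}^{r-1}\frac1{1-q^{m-j}}=\frac{(-1)^r q^{\binom r2}}{\prod_{j=0}^{r-1}(q^m-q^j)}.$$

A description by matrix ranks also appears in [H2]. For a single matrix ring, the formula is equivalent to the evaluation of a Gauss sum over $\mathrm{GL}_m(\mathbb F_q)$; see [LH].

The proof below starts from Honold's character average [H1] and the known identity (3) for its sums over cosets (see [H2]). We prove that identity and then read off each value from one well-chosen coset. This replaces the count of matrices by rank, the $q$-binomial theorem and the product formula.

We use two textbook facts about finite rings [L]:

- $S=\{x\in R: Jx=0\}$;
- an element of $R$ is a unit if and only if its image in $R/J$ is a unit.

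*Proof.* Put

$$g(x)=\frac1{|U|}\sum_{u\in U}\chi(ux).$$

Then $g(0)=1$, and $g$ is constant on each set $Ux$.

Let $I$ be a nonzero left ideal. For $0\neq y\in I$, the character $b\mapsto\chi(by)$ is nontrivial. So $\chi$ is nontrivial on $I$, and its sum over $I$ is zero. Since $uI=I$ for $u\in U$, we obtain

$$\sum_{y\in I}g(x+y)=\frac1{|U|}\sum_{u\in U}\chi(ux)\sum_{y\in I}\chi(uy)=0\qquad\text{for all }x\in R. \tag{3}$$

It suffices to prove $g=F$. Indeed, $1-g$ satisfies (H1), and it satisfies (H3) with $\gamma=1$ by the case $x=0$ of (3). And $1-F$ satisfies (H2), because left multiplication maps $S$ into itself and cannot increase any $r_i$.

**Outside the socle.** If $x\notin S$, then $Jx$ is a nonzero left ideal, and $x+Jx=(1+J)x\subseteq Ux$. So (3) reads $|Jx|\,g(x)=0$, and $g(x)=0=F(x)$.

**Inside the socle.** Identify $S$ with $R/J$ by $\psi$, and use induction on $\sum_i r_i(x)$. We have $g(0)=1=F(0)$.

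Let $x\ne0$. Choose $i$ with $r:=r_i(x)\ge1$, and put $q=q_i$ and $m=m_i$. Write the $i$-th component of $x$ as

$$v_1w_1+\dots+v_rw_r,$$

with linearly independent columns $v_j$ and linearly independent rows $w_j$. For a column $v\in\mathbb F_q^m$, let $x_v$ be obtained from $x$ by replacing $v_r$ with $v$. The $q^m$ elements $x_v$ form a coset of the nonzero left ideal

$$\{(0,\dots,0,\,vw_r,\,0,\dots,0):v\in\mathbb F_q^m\}.$$

Let $V$ be the span of $v_1,\dots,v_{r-1}$. There are two cases.

- For the $q^m-q^{r-1}$ columns $v\notin V$, some invertible matrix $G$ fixes $v_1,\dots,v_{r-1}$ and sends $v_r$ to $v$. Lift $(1,\dots,G,\dots,1)$ to a unit $u$ of $R$. Then $x_v=ux$, so $g(x_v)=g(x)$.
- For the $q^{r-1}$ columns $v\in V$, the $i$-th component of $x_v$ has column space $V$, and hence rank $r-1$. By induction, $g(x_v)=F(x_v)=(1-q^{m-r+1})F(x)$.

So (3) reads

$$0=(q^m-q^{r-1})\,g(x)+q^{r-1}(1-q^{m-r+1})F(x)=(q^m-q^{r-1})\big(g(x)-F(x)\big).$$

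Since $r\le m$, we conclude that $g(x)=F(x)$. $\blacksquare$

## References

[CH] I. Constantinescu and W. Heise, A metric for codes over residue class rings, *Problems Inform. Transmission* 33 (1997), 208–213.

[GL] H. Gluesing-Luerssen, The homogeneous weight partition and its character-theoretic dual, arXiv:1403.4452. Theorem numbers refer to this version.

[GS] M. Greferath and S. E. Schmidt, Finite-ring combinatorics and MacWilliams' equivalence theorem, *J. Combin. Theory Ser. A* 92 (2000), 17–28.

[H1] T. Honold, Characterization of finite Frobenius rings, *Arch. Math.* 76 (2001), 406–415.

[H2] T. Honold, The geometry of homogeneous two-weight codes, arXiv:1401.7414.

[L] T. Y. Lam, *A First Course in Noncommutative Rings*, Graduate Texts in Mathematics 131, Springer, 1991.

[LH] Y. Li and S. Hu, Gauss sums over some matrix groups, arXiv:1105.4513.

[M] W. Murray, Nakayama automorphisms of Frobenius algebras, arXiv:1402.4559.

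[N] T. Nakayama, On Frobeniusean algebras. II, *Ann. of Math.* 42 (1941), 1–21.

[NT] T. T. Nguyen and N. D. Tân, On $U$-unitary Cayley graphs over finite rings, arXiv:2603.21239.

[R] A. Ravagnani, Duality of codes supported on regular lattices, with an application to enumerative combinatorics, arXiv:1510.02383.

[W] J. A. Wood, Duality for modules over finite rings and applications to coding theory, *Amer. J. Math.* 121 (1999), 555–575.
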